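\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Rank three $2$-groups and towers of spheres]{Rank three
$2$-groups with no free action on a tower of three spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every rank two $p$-group, and for odd $p$ every rank three $p$-group,
is known to act freely on an iterated equivariant sphere bundle with
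as many spheres as its rank. We show that this fails for rank three
$2$-groups. We construct infinitely many such groups, the smallest
being of order $2^{12}$, which do not act freely on any iterated
equivariant fibration whose fibers are three mod $2$ homology spheres.
Four spheres are always enough.
\end{abstract}

\maketitle

\section{Introduction}\label{section:Introduction}

The rank $\rk(G)$ of a finite group $G$ is the largest integer $r$
such that $G$ contains $(\bbZ/p)^r$ for some prime $p$. Swan
\cite{swan} showed that the groups of rank one act freely on finite
complexes homotopy equivalent to spheres, and Madsen, Thomas, and Wall
\cite{mtw} determined which of them act freely on an actual sphere.
Benson and Carlson \cite{benson-carlson} conjectured that a group of
rank $r$ acts freely on a finite complex homotopy equivalent to a
product of $r$ spheres. For $p$-groups there is a smooth version
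\cite[Conj.~1.1]{yalcin}: every finite $p$-group of rank $r$ should act
freely and smoothly on a product of $r$ spheres. When $p=2$, fewer
spheres cannot be enough, by a recent theorem of VandeBogert
\cite{vandebogert}.

For $p$-groups of rank two, the homotopy version is due to Adem and
Smith \cite{adem-smith} and the smooth version to \"Unl\"u and
Yal\c c\i n \cite{unlu-yalcin}. For $p$-groups of rank three with $p$
odd, the homotopy version is due to Klaus \cite{klaus} and the smooth
version to Yal\c c\i n \cite{yalcin}. Rank three $2$-groups form the
first case not covered by these theorems.

The proofs of these results have a common plan, which is also used in
\cite{unlu-yalcin-trivial} and \cite{unlu-yalcin-abelian}. One starts
with an action on a sphere and builds equivariant spherical fibrations
over it, one after another, so that the isotropy subgroups get smaller
at each step. We call the result a \emph{tower of spheres}; the
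precise definition is given in Section~\ref{section:Fibrations}. The
examples include products of linear spheres, Stiefel manifolds of
representations, and iterated sphere bundles of equivariant vector
bundles. It is natural to ask whether every $p$-group of rank $r$ acts
freely on a tower of $r$ spheres.

Our main result says that the answer is negative already in the first
remaining case.

\begin{theorem}\label{theorem:Main}
For every $n\geq 4$, there is a group $G_n$ of order $2^{2n+4}$ and
rank three which does not act freely on any tower of three spheres.
\end{theorem}

The dimensions of the spheres are arbitrary, the fibrations need not be
linear or non-equivariantly trivial, and the fibers are only required
to be mod $2$ homology spheres. So, for towers, the rank two theorem of
\"Unl\"u and Yal\c c\i n is best possible at the prime $2$, and the
hypothesis that $p$ is odd cannot be removed from the rank three
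theorems. The theorem does not disprove the conjectures above, since an
action on a product of spheres need not be a tower. We have not been
able to decide whether $G_n$ has a free action of some other kind on a
product of three spheres.

The obstruction appears at the second step of the tower. In the
following, a \emph{four-group} is a group isomorphic to
$\bbZ/2\times \bbZ/2$.

\begin{theorem}\label{theorem:TwoSpheres}
On every $G_n$-tower of two spheres, some four-subgroup of $G_n$ has a
fixed point.
\end{theorem}

In \cite{klaus} and \cite{yalcin}, the second sphere is obtained from a
class function found by Jackson. This function restricts to a character
on every subgroup which avoids a given central subgroup of order $p$,
and it has no invariants on elementary abelian subgroups of rank two.
We show in Corollary~\ref{corollary:Families} that there is no such
function for $G_n$. On the other hand, one extra sphere is always
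sufficient.

\begin{proposition}\label{proposition:Four}
Every rank three $2$-group acts freely and smoothly on a product of
four spheres, and the action can be chosen to be a tower. In
particular, the shortest free $G_n$-towers have length four.
\end{proposition}

The only topological input in the proof of Theorem~\ref{theorem:Main}
is Smith theory and the Borel formula. The idea of obstructing actions
with small isotropy by applying the Borel formula to subquotients of a
nonabelian subgroup comes from the work on the group ${\rm Qd}(p)$; see
\cite{unlu}, \cite{hambleton-yalcin}, and \cite{okay-yalcin}. In that
case the contradiction is caused by the fusion induced by $SL_2(p)$,
which cannot occur inside a $p$-group. We replace this fusion with a
configuration of five subgroups of order eight. Three of them are
dihedral and two are isomorphic to $\bbZ/4\times\bbZ/2$. They are
attached to each other along cyclic subgroups in such a way that a
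dimension function which vanishes on their four-subgroups must vanish
identically. The main difficulty is to place the configuration in a
$2$-group of rank three so that no admissible first sphere can remove
it from the isotropy.

Section~\ref{section:Fibrations} contains the preliminaries on
fibrations and dimension functions. The groups $G_n$ are constructed in
Section~\ref{section:Groups}, and their dimension functions are studied
in Section~\ref{section:Functions}. The results stated above are proved
in Section~\ref{section:Actions}.

\section{Equivariant spherical fibrations}\label{section:Fibrations}

Let $G$ be a finite $2$-group. By a \emph{$G$-sphere} we mean a
nonempty $G$-space which is $G$-homotopy equivalent to a finite
dimensional $G$-CW-complex with the mod $2$ homology of a sphere. A
\emph{$G$-fibration} is a $G$-map with the equivariant homotopy lifting
property for all $G$-spaces.

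\begin{definition}
A $G$-fibration $E\to B$ is called \emph{spherical} if the fiber $F_b$
is a $G_b$-sphere for every $b\in B$. A \emph{$G$-tower of $k$ spheres}
is a sequence of spherical $G$-fibrations
$$X_k\to X_{k-1}\to \cdots \to X_1\to X_0=\{{\rm pt}\}.$$
The action on the tower means the action on $X_k$.
\end{definition}

Let $S$ be a $G$-sphere and $K\leq G$. By Smith theory, the fixed point
set $S^K$ has the mod $2$ homology of $\bbS^{m(K)-1}$ for some integer
$m(K)\geq 0$, where $\bbS^{-1}$ is the empty set. We call $m$ the
\emph{dimension function} of $S$. Thus $S^K$ is nonempty if and only if
$m(K)\geq 1$, and it is path connected when $m(K)\geq 2$. For a linear
sphere $\bbS(V)$, we have $m(K)=\dim_{\mathbb R} V^K$.

\begin{definition}
A function $m$ from the set of subgroups of $G$ to the nonnegative
integers is a \emph{Borel function} if it satisfies the following
conditions:
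\begin{enumerate}
\item If $L\leq K$, then $m(L)\geq m(K)$.
\item If $L\trianglelefteq K$ and $K/L$ is a four-group, then
\begin{equation}\label{equation:Borel}
m(L)+2m(K)=m(K_1)+m(K_2)+m(K_3),
\end{equation}
where $K_1,K_2,K_3$ are the subgroups strictly between $L$ and $K$.
\end{enumerate}
\end{definition}

The dimension function of a $G$-sphere is a Borel function, and it is
constant on conjugacy classes of subgroups. Condition (2) is the Borel
formula for the action of $K/L$ on $S^L$ (see
\cite[Chp.~XIII, Thm.~2.3]{borel} or \cite[III.4--III.5]{dieck}). For an
element $y$, we write $m(y)$ in place of $m(\la y\ra)$.

\begin{lemma}\label{lemma:IndexTwo}
If a nontrivial elementary abelian $2$-group $A$ acts on an $A$-sphere,
then some subgroup of index two in $A$ has a fixed point.
\end{lemma}

\begin{proof}
Let $L\leq A$ be maximal with $m(L)>0$. If $|A:L|\geq 4$, choose
$K\leq A$ so that $K/L$ is a four-group. Then (\ref{equation:Borel})
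gives $m(L)=0$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lemma:Constant}
Let $E\to B$ be a spherical $G$-fibration and let $m_b$ denote the
dimension function of the fiber $F_b$. Suppose that $K$ and $K'$ are
conjugate subgroups of $G$ and that $B^K$ is path connected. Then
$m_b(K)=m_{b'}(K')$ for all $b\in B^K$ and $b'\in B^{K'}$.
\end{lemma}

\begin{proof}
Let $K'=\gamma K\gamma^{-1}$. Multiplication by $\gamma^{-1}$
identifies $(F_{b'})^{K'}$ with $(F_{\gamma^{-1}b'})^K$, so we can
assume that $K=K'$. Applying the homotopy lifting property to
$G$-spaces of the form $G/K\times Y$, we see that $E^K\to B^K$ is a
fibration. Its fibers $(F_b)^K$ are homotopy equivalent to each other
because $B^K$ is path connected.
\end{proof}

\section{Construction of the groups}\label{section:Groups}

Fix $n\geq 4$. Let $Q=\la \zeta, j\ra$ be the generalized quaternion
group of order $2^n$, with central involution denoted by $-1$. So, we
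have
$$\zeta^{2^{n-2}}=j^2=-1 \quad\text{and}\quad j\zeta j^{-1}=\zeta^{-1}.$$
Put $\omega=\zeta^{2^{n-4}}$ and $i=\omega^2$. Then $\la i,j\ra$ is a
quaternion group of order eight. Let $D=\la s,t\ra$ be the dihedral
group of order eight, where $s$ and $t$ are involutions, and put
$h=st$. Let $P$ be the central product of $Q$ and $D$, obtained by
identifying $h^2$ with $-1$. In $P$, the subgroups $Q$ and $D$ commute
with each other.

The assignments
$$\zeta\mapsto -\zeta^{-1},\qquad j\mapsto j,\qquad s\mapsto t,\qquad
t\mapsto s$$
define an automorphism of $P$ of order two. Let
$R=P\rtimes \la \sigma\ra$, where $\sigma$ is an involution acting by
this automorphism. Note that $\sigma$ inverts $h$. It also inverts $i$,
since $i$ is an even power of $\zeta$.

The subgroup $Q$ is normal in $R$. We write $\bar a$ for the image of
$a\in R$ in $R/Q$. Since $(s\sigma)^2=h$, the quotient $R/Q$ is a
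dihedral group of order eight, generated by the involutions $\bar s$
and $\bar\sigma$, with center $\la \bar h\ra$. Let $\varphi$ be the
automorphism of $R/Q$ which interchanges $\bar s$ and $\bar\sigma$. It
has order two, it fixes $\bar h$, and it interchanges the two
four-subgroups of $R/Q$, namely $P/Q=\la \bar s,\bar h\ra$ and
$\la\bar\sigma,\bar h\ra$.

\begin{definition}
Let
$$C=\{(a,b)\in R\times R \mid \bar b=\varphi(\bar a)\}$$
and let $G=G_n=C\rtimes\la x\ra$, where $x$ is an involution acting by
$x(a,b)x=(b,a)$.
\end{definition}

The action of $x$ preserves $C$ because $\varphi^2=1$. The group $C$
contains $Q\times Q$ as a normal subgroup of index eight, so
$|G|=2^{2n+4}$. We set
$$z=(-1,-1)\quad\text{and}\quad q=(-1,1).$$
The element $z$ is central in $G$, the element $q$ is central in $C$,
and every element of $G\setminus C$ conjugates $q$ to $qz$.

\begin{lemma}\label{lemma:Rank}
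The group $G$ has rank three.
\end{lemma}

\begin{proof}
We first note that no elementary abelian subgroup of $R$ maps onto
$P/Q$. Indeed, for $a\in Q$ we have $(as)^2=(at)^2=a^2$. So the only
involutions lying over $\bar s$ and $\bar t$ are $\pm s$ and $\pm t$,
and $s$ does not commute with $t$.

Let $A\leq G$ be elementary abelian. The two projections map $A\cap C$
onto subgroups of $R/Q$ which correspond to each other under $\varphi$.
If these were four-groups, one of them would be $P/Q$, which is
impossible. Hence $A\cap (Q\times Q)$ has index at most two in
$A\cap C$. Since $-1$ is the only involution in $Q$, we have
$A\cap(Q\times Q)\leq \la q,z\ra$. If $A\leq C$, this gives
$|A|\leq 8$. If $A\not\leq C$, then $A$ contains neither $q$ nor $qz$,
so $|A\cap C|\leq 4$ and again $|A|\leq 8$. Finally,
$\la z,q,(ih,ih)\ra$ is an elementary abelian subgroup of order eight.
\end{proof}

We now introduce the elements which generate our configuration. In $R$,
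let
$$\kappa=\omega j s\sigma \quad\text{and}\quad e=\kappa^2.$$

\begin{lemma}\label{lemma:Relations}
We have $e=\pm ih$. The element $e$ is an involution with
$\bar e=\bar h$, and it commutes with $i$ and $\sigma$. Moreover,
$$\zeta\kappa\zeta^{-1}=-\kappa,\qquad jej^{-1}=-e,\qquad
i\sigma i^{-1}=-\sigma.$$
\end{lemma}

\begin{proof}
Since $\sigma\omega\sigma=\pm\omega^{-1}$, we have
$$\kappa^2=(\omega js)(\pm\omega^{-1}jt)=\pm\,\omega^2j^2\,st=\pm ih.$$
The elements $i$ and $h$ commute, both have square $-1$, and both are
inverted by $\sigma$. This proves the second sentence. Next,
$\kappa\zeta\kappa^{-1}=j(-\zeta^{-1})j^{-1}=-\zeta$, which is
equivalent to the first displayed relation. The second holds because
$j$ inverts $i$ and centralizes $h$. For the third, we have
$i\sigma i^{-1}=i^2\sigma=-\sigma$.
\end{proof}

Choose $\ell\in\{i,j,ij\}$, and let $\ell'$ be another element of this
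set, so that $\ell'$ inverts $\ell$. It is important that we keep the
freedom to choose $\ell$ later. Define
\begin{align*}
k&=(\kappa,\kappa^{-1}), & c&=(e,e), & u&=(\ell,1),\\
v&=(h,e), & f&=(\ell' h,e), & g&=(s,\sigma).
\end{align*}
All of these lie in $C$. For $k$, this is because $\varphi$ inverts
$\bar\kappa=\bar s\bar\sigma$. The elements $c$, $f$, and $g$ are
involutions, and $k$, $u$, and $v$ have order four with
$$k^2=c\quad\text{and}\quad u^2=v^2=q.$$
By direct calculation, $x$ inverts $k$, $f$ inverts $u$, $g$ inverts
$v$, and $u$ commutes with $v$. Therefore
$$D_1=\la k,x\ra,\qquad D_2=\la u,f\ra,\qquad D_3=\la v,g\ra$$
are dihedral groups of order eight, and
$$A_1=\la k,q\ra,\qquad A_2=\la u,v\ra$$
are isomorphic to $\bbZ/4\times \bbZ/2$.

\begin{definition}
Let $\cC_\ell=\{D_1,D_2,D_3,A_1,A_2\}$. Let $\cZ_\ell$ be the set of
subgroups of $G$ which are conjugate to a subgroup of $\la k\ra$,
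$\la u\ra$, or $\la v\ra$.
\end{definition}

No member of $\cC_\ell$ contains $z$. To see this, note that the second
coordinates of their elements in $C$ lie in $\la \kappa\ra$ or in
$\la e,\sigma\ra$, and that neither of these groups contains $-1$. By
Lemma~\ref{lemma:Relations}, conjugation by $(\zeta,1)$ takes $k$ to
$kq$, and conjugation by $(j,1)$ takes $c$ to $cq$. So, in $G$ we have
\begin{equation}\label{equation:Fusion}
k\sim kq \quad\text{and}\quad c\sim cq.
\end{equation}

\section{Borel functions on the configuration}\label{section:Functions}

We prove two propositions in this section. The first shows that the
configuration $\cC_\ell$ carries no nonzero dimension function with
rank one isotropy.

\begin{proposition}\label{proposition:Vanishing}
Suppose that for each $H\in\cC_\ell$ we are given a Borel function
$m_H$ on $H$ such that
\begin{enumerate}
\item $m_H(F)=0$ for every four-subgroup $F\leq H$, and
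\item $m_H(K)=m_{H'}(K')$ whenever $K\leq H$ and $K'\leq H'$ are
members of $\cZ_\ell$ which are conjugate in $G$.
\end{enumerate}
Then $m_H(1)=0$ for every $H\in \cC_\ell$.
\end{proposition}

\begin{proof}
By (2), we can drop the subscript $H$ when we evaluate on a member of
$\cZ_\ell$. Every $H\in\cC_\ell$ contains a four-group, so $m_H(H)=0$.
We apply (\ref{equation:Borel}) to the quotient of $H$ by its Frattini
subgroup, which is $\la c\ra$ or $\la q\ra$. When $H$ is dihedral, one
of the three intermediate subgroups is cyclic and the other two are
four-groups. When $H$ is abelian, two are cyclic and one is a
four-group. We obtain
\begin{align*}
D_1:&\quad m(c)=m(k), & A_1:&\quad m(c)=m(k)+m(kq),\\
D_2:&\quad m(q)=m(u), & A_2:&\quad m(q)=m(u)+m(v),\\
D_3:&\quad m(q)=m(v).
\end{align*}
By (\ref{equation:Fusion}), we have $m(kq)=m(k)$. So the first row
gives $m(c)=2m(c)$, and the other two rows give $m(q)=2m(q)$. Hence
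$m(c)=m(q)=0$. Using (\ref{equation:Fusion}) again, we get $m(cq)=0$.
The Borel formula for the four-group $\la c,q\ra\leq A_1$ now gives
$$m(1)=m(c)+m(q)+m(cq)=0.\qedhere$$
\end{proof}

The second proposition shows that the configuration survives the first
step of a tower. We need the following lemma.

\begin{lemma}\label{lemma:Halving}
Let $m$ be a conjugation invariant Borel function on $G$ with $m(z)=0$.
Let $K\leq G$ be a subgroup which does not contain $z$, let $L$ be a
subgroup of index two in $K$, and let $y\in K\setminus L$. If $K$ is
conjugate to $\la L,yz\ra$, then $m(L)=2m(K)$.
\end{lemma}

\begin{proof}
The quotient $(K\times\la z\ra)/L$ is a four-group, and the
intermediate subgroups are $K$, $\la L,yz\ra$, and $L\times\la z\ra$.
Since $m$ vanishes on every subgroup containing $z$, the result follows
from (\ref{equation:Borel}).
\end{proof}

\begin{proposition}\label{proposition:Survival}
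Let $m$ be a conjugation invariant Borel function on $G$ such that
$m(1)>0$ and $m(A)=0$ for every elementary abelian subgroup $A$ of rank
three. Then there is an $\ell\in\{i,j,ij\}$ such that $m(H)\geq 1$ for
all $H\in\cC_\ell$ and $m(K)\geq 2$ for all $K\in\cZ_\ell$.
\end{proposition}

\begin{proof}
We first show that $m(z)=0$. Take any $\ell$, and for $H\in \cC_\ell$
define $m_H(K)=m(K\times \la z\ra)$. Since $z$ is central and
$z\notin H$, this is a Borel function on $H$. These functions satisfy
both hypotheses of Proposition~\ref{proposition:Vanishing}, so
$m(z)=m_H(1)=0$.

Next we apply Lemma~\ref{lemma:Halving} to each row of the following
table. The last column gives an element which conjugates $K$ to
$\la L,yz\ra$.
$$
\begin{array}{c|c|c|c}
K & L & y & \text{conjugating element}\\ \hline
\la q\ra & 1 & q & x\\
\la c\ra & 1 & c & (j,j)\\
\la k\ra & \la c\ra & k & (\zeta,\zeta)\\
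D_1 & \la k\ra & x & q\\
A_1 & \la k\ra & q & x\\
\la v\ra & \la q\ra & v & (1,j)\\
D_3 & \la v\ra & g & (1,i)\\
D_2 & \la u\ra & f & (1,j)\\
A_2 & \la u\ra & v & (1,j)
\end{array}
$$
The entries are checked using Lemma~\ref{lemma:Relations}. In every
row, the conjugating element normalizes $L$. In the first five rows, it
takes $y$ to $yz$. In the last four rows, it takes $y$ to
$y\cdot(1,-1)=yzq$, and this is enough because $q\in L$.

The first seven rows do not depend on $\ell$. They give
$$m(q)=m(1)/2\quad\text{and}\quad m(D_1)=m(A_1)=m(D_3)=m(1)/8>0.$$
Now consider the subgroup $\la i,j\ra\times 1$ of $C$. Its quotient by
$\la q\ra$ is a four-group, and the intermediate subgroups are
generated by $(i,1)$, $(j,1)$, and $(ij,1)$. Since $m(q)>0$, formula
(\ref{equation:Borel}) shows that $m$ is positive on at least one of
them. We choose $\ell$ accordingly, so that $m(u)>0$. The last two rows
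then give $m(D_2)=m(A_2)=m(u)/2>0$.

We have shown that $m(H)\geq 1$ for all $H\in \cC_\ell$. Moreover, the
integers $m(k)=2m(D_1)$, $m(u)=2m(D_2)$, and $m(v)=2m(D_3)$ are all at
least two. Since $m$ is monotone and conjugation invariant, it follows
that $m(K)\geq 2$ for all $K\in\cZ_\ell$.
\end{proof}

\section{Actions on towers of spheres}\label{section:Actions}

We are now ready to prove the theorems stated in the introduction. We
continue to write $G$ for $G_n$.

\begin{proof}[Proof of Theorem \ref{theorem:TwoSpheres}]
Let $X_2\to X_1\to\{{\rm pt}\}$ be a $G$-tower of two spheres, and
assume that no four-subgroup of $G$ has a fixed point on $X_2$. Let $m$
be the dimension function of the $G$-sphere $X_1$.

Suppose that an elementary abelian subgroup $A$ of rank three fixes a
point of $X_1$. Then $A$ acts on the fiber over that point, and by
Lemma~\ref{lemma:IndexTwo} a four-subgroup of $A$ has a fixed point on
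$X_2$. So no such $A$ exists, and $m$ satisfies the hypotheses of
Proposition~\ref{proposition:Survival}. Hence there is an $\ell$ such
that $X_1^H$ is nonempty for every $H\in\cC_\ell$ and $X_1^K$ is path
connected for every $K\in\cZ_\ell$.

For each $H\in\cC_\ell$, choose a point $b_H\in X_1^H$, and let $m_H$
be the dimension function of the $H$-action on the fiber of
$X_2\to X_1$ over $b_H$. By our assumption, $m_H$ vanishes on
four-subgroups. By Lemma~\ref{lemma:Constant}, the functions $m_H$ also
satisfy the second hypothesis of
Proposition~\ref{proposition:Vanishing}. We conclude that $m_H(1)=0$.
This is a contradiction, because the fibers are nonempty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Main}]
The group $G$ has order $2^{2n+4}$, and it has rank three by
Lemma~\ref{lemma:Rank}. Let $X_3\to X_2\to X_1\to\{{\rm pt}\}$ be a
$G$-tower of three spheres. By Theorem~\ref{theorem:TwoSpheres}, some
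four-subgroup $F$ fixes a point of $X_2$. Applying
Lemma~\ref{lemma:IndexTwo} to the fiber over this point, we find an
involution in $F$ which has a fixed point on $X_3$. So the action is
not free.
\end{proof}

For the upper bound, we use the following theorem of \"Unl\"u and
Yal\c c\i n \cite[Thm.~6.7]{unlu-yalcin}. If a finite group acts
smoothly on a manifold $M$ and all the isotropy subgroups are
$p$-groups of rank at most one, then it acts freely and smoothly on
$M\times\bbS^N$ for some $N$. The action is constructed as the sphere
bundle of an equivariant vector bundle over $M$.

\begin{proof}[Proof of Proposition \ref{proposition:Four}]
Let $\Gamma$ be a rank three $2$-group. It is not cyclic, dihedral,
semidihedral, or generalized quaternion, so it has a normal
four-subgroup $F$ (see \cite[Thm.~5.4.10]{gorenstein}). The centralizer
$C_\Gamma(F)$ has index at most two, and $F$ contains an involution $a$
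which is central in $\Gamma$. Let $V_1$ be the one-dimensional complex
representation of $\Gamma$ with kernel $C_\Gamma(F)$. Let
$V_2=\Ind_{\la a\ra}^\Gamma\theta_2$ and $V_3=\Ind_F^\Gamma\theta_3$,
where $\theta_2$ is the nontrivial character of $\la a\ra$ and
$\theta_3$ is the character of $F$ with kernel $\la a\ra$. Both
characters are $\Gamma$-invariant. Therefore $a$ acts as $-1$ on $V_2$,
and the two elements of $F\setminus\la a\ra$ act as $-1$ on $V_3$.

Let $M=\bbS(V_1)\times\bbS(V_2)\times\bbS(V_3)$. An isotropy subgroup
$H$ of $M$ centralizes $F$ and meets $F$ trivially. So $\Gamma$
contains $H\times F$, and $\rk(H)\leq 1$. The theorem quoted above
gives a free smooth action on $M\times \bbS^N$, and this action is a
tower of four spheres.

For the last statement, observe that a free $G_n$-tower of length less
than three could be extended to a free tower of length three by
multiplying with spheres with trivial action. This would contradict
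Theorem~\ref{theorem:Main}.
\end{proof}

Proposition~\ref{proposition:Vanishing} also has a consequence in
representation theory. Let $\cH$ be the family of subgroups of $G$
which do not contain $z$. These subgroups have rank at most two. Recall
that a collection $(V_H)_{H\in\cH}$ of representations is
\emph{compatible} if its members correspond to each other, up to
isomorphism, under restriction and conjugation in $G$.

\begin{corollary}\label{corollary:Families}
Let $(V_H)_{H\in\cH}$ be a compatible family of nonzero
representations. Then $(V_F)^F\neq 0$ for some four-subgroup
$F\in\cH$.
\end{corollary}

\begin{proof}
Otherwise, the functions $m_H(K)=\dim (V_H)^K$, where $H\in\cC_\ell$,
would satisfy the hypotheses of
Proposition~\ref{proposition:Vanishing}, and we would get $V_H=0$.
\end{proof}

\begin{remark}
The dihedral subgroups are essential for this obstruction. Let $\chi$
be the class function on $G$ which takes the value $3|G|$ at the
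identity, the value $-|G|$ at every involution, and the value $0$
elsewhere. On a four-group, $\chi$ is a multiple of the reduced regular
character. On an abelian subgroup $H\in\cH$, it is a multiple of a
character induced from the largest elementary abelian subgroup of $H$.
So there is a compatible family with the desired property over the
abelian members of $\cH$. However, a dihedral group of order eight has
five involutions, and the average of $\chi$ over such a subgroup is
negative.
\end{remark}

\end{document}
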